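\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\title[Extending sections for threefolds]
{A short proof of Tanaka's extension theorem for threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14F17, 13A35.}
\keywords{extension theorem, trace map of Frobenius, adjoint divisor, positive characteristic}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\MO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\newtheorem{para}[thm]{}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's theorem on extending sections
from a smooth surface to a smooth threefold in positive characteristic.
It rests on a degree count on $\mathbb P^1$ and an eigenvalue argument for a pencil.
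\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Consider a smooth prime divisor $S$ and an ample Cartier divisor $A$
on a smooth projective variety $X$, and suppose that $K_X+S+A$ is nef.
In characteristic zero, Kodaira vanishing shows that
every section of $m(K_S+A|_S)$ with $m>0$ extends to $X$.
In positive characteristic this can fail for $m=1$,
even if $X$ is a surface (\cite[Example~4.4]{Tanaka}).
The main theorem of \cite{Tanaka} is the following substitute for threefolds
(\cite[Theorem~7.3]{Tanaka}).
Our purpose is to give a simpler proof of it.

\begin{thm}[cf. Theorem~\ref{extension}]\label{0extension}
Over an algebraically closed field of characteristic $p>0$,
let $X$ be a smooth projective threefold,
$S\subset X$ a smooth prime divisor, and $A$ an ample Cartier divisor on $X$.
Suppose that
\begin{enumerate}
\item $K_X+S+A$ is nef, and
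\item $\kappa(S, K_S+A|_S)\neq 0$.
\end{enumerate}
Then the restriction map
$$H^0(X, m(K_X+S+A))\to H^0(S, m(K_S+A|_S))$$
is surjective for all sufficiently large integers $m$.
\end{thm}

A section on $S$ extends to $X$ if it lies in the image of
every iterate of the trace map of Frobenius (\cite[Proposition~5.3]{Schwede}).
The difficulty therefore lies in the next statement (\cite[Theorem~7.1]{Tanaka}),
which we also prove in full.

\begin{thm}[cf. Theorem~\ref{surface}]\label{0surface}
Over an algebraically closed field of characteristic $p>0$,
let $A$ be an ample Cartier divisor on a smooth projective surface $S$.
Suppose that $L:=K_S+A$ is nef and $\kappa(S, L)\neq 0$.
Then there is an integer $m_1>0$ such that the trace map
$$H^0(S, K_S+p^e(A+mL))\to H^0(S, K_S+A+mL)$$
is surjective whenever $m\geq m_1$ and $e\geq 1$.
\end{thm}

The proof in \cite[Sections~3, 5 and 6]{Tanaka} studies the morphism defined by $L$,
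and has two separate parts.
If $\kappa(S, L)=1$, abundance gives a ruling.
Its fibers are compared with those of a toric surface
by means of the Cartier operator and \'etale base change.
If $\kappa(S, L)=2$, the morphism is factored into blowups,
and an induction runs along a specially constructed sequence of exceptional divisors.

Our argument treats both cases at once.
It does not use the semi-ampleness of $L$, and it contracts no curves.
Here is the idea.
Fix $e$ and define a vector bundle $V$ by
$$0\to V\to F^e_*\MO_S(K_S+p^eA)\xrightarrow{\ \Tr\ }\MO_S(L)\to 0.$$
We show that $H^1(S, V(mL))=0$ for $m\gg 0$ in three steps.
\begin{enumerate}
\item[(a)] A curve $E$ with $L\cdot E=0$ is a $\mathbb P^1$,
and a count of degrees gives $H^1(E, V|_E(-1))=0$.
\item[(b)] Removing one component at a time, we deduce that
$V(mL)$ has no $H^1$ on any given effective divisor, once $m$ is large.
\item[(c)] Hence each nonzero section of $nL$ acts bijectively
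on the groups $H^1(S, V(mL))$ in large degrees.
If $|nL|$ contains a pencil, these groups must vanish,
because a pencil of square matrices has a singular member.
\end{enumerate}
Beyond textbook material, such as the Hodge index theorem and Serre vanishing,
we quote only the local formula for the trace map (Fact~\ref{local})
and Fujita's vanishing theorem (Fact~\ref{fujita}).
Both are also used in \cite{Tanaka}.

\begin{para}[Overview of contents]
Sections~1 and 2 fix the notation and recall the trace map.
Section~3 carries out (b) and (c) for an arbitrary vector bundle satisfying (a).
Section~4 checks (a) for $V$ and proves Theorem~\ref{0surface}.
Theorem~\ref{0extension} is deduced in Section~5.
\end{para}

\begin{para}[Overview of related literature]
Both theorems are due to Tanaka.
What we contribute is the route to Theorem~\ref{0surface}
through Proposition~\ref{vanishing} and Lemma~\ref{kernel}.
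We record where the ingredients come from.

{\em Lifting sections}.
The argument of Section~5 is that of \cite[Proposition~5.3]{Schwede},
as applied in \cite{Tanaka}.
We also follow \cite{Tanaka} in reducing to the vanishing of $H^1$ of the kernel of the trace,
and in using Fujita's theorem to make the bound independent of $e$.
For the latter device, see also \cite[Section~4]{CHMS}.

{\em The kernel of the trace map}.
The positivity of this bundle is studied in \cite{CP} and \cite{CO}.
In particular, Carvajal-Rojas and Patakfalvi determine its restriction to a $(-1)$-curve
by a calculation on a model blowup (\cite[Corollary~4.3 and Remark~4.4]{CP}).
Lemma~\ref{kernel} is a less precise statement of the same kind, which we prove directly.

{\em Cohomology on effective divisors}.
The induction in (b) is a classical technique for exceptional curves (cf. \cite{Artin}),
and curves are also added one at a time in \cite[Proposition~6.2]{Tanaka}.
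The stabilization of $h^1$ in (c) is familiar from
the proof of the Nakai--Moishezon criterion (\cite[Theorem~V.1.10]{Hartshorne}).
Letting functions act on a finite-dimensional cohomology group
in order to show that it vanishes is an old idea as well (cf. \cite{GH}).

{\em Basepoint free theorems}.
For klt threefolds, see \cite{BW} when $p>5$,
and \cite{Bernasconi} for freeness of all large multiples
of a numerically nontrivial divisor when $p\gg 0$.
These results depend on the minimal model program and are not used here.
\end{para}

\section{Notation}

The ground field $k$ is algebraically closed of characteristic $p>0$,
and $F$ denotes the absolute Frobenius morphism.
Varieties, and in particular curves, are integral.
Divisors have integer coefficients,
and an effective divisor is also regarded as a closed subscheme.
We write $G(D):=G\otimes\MO(D)$ for a coherent sheaf $G$ and a Cartier divisor $D$.
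For a sheaf $G$ on a curve $E\simeq\mathbb P^1$ and $j\in\mathbb Z$,
we write $G(j):=G\otimes\MO_{\mathbb P^1}(j)$.

Recall that $\kappa(S, L)\geq 1$ if and only if $h^0(S, nL)\geq 2$ for some $n>0$,
and that $\kappa(S, L)=-\infty$ if and only if $h^0(S, nL)=0$ for all $n>0$.

\section{Facts on the trace map of Frobenius}

This section states the two results that we quote.

\begin{fact}[{\cite[Section~1.3]{BK}}]\label{local}
Let $Y$ be a smooth variety of dimension $d$, and let $q=p^e$ with $e\geq 1$.
There is an $\MO_Y$-linear map
$$\Tr^e_Y:F^e_*\omega_Y\to\omega_Y,$$
equal to the $e$-th iterate of $\Tr^1_Y$, with the following description.
In any system of local coordinates $x_1,\dots,x_d$,
set $dx:=dx_1\wedge\dots\wedge dx_d$.
Then $F^e_*\omega_Y$ is free with basis
$$x_1^{a_1}\cdots x_d^{a_d}\,dx\qquad(0\leq a_i\leq q-1),$$
and $\Tr^e_Y$ sends $(x_1\cdots x_d)^{q-1}dx$ to $dx$ and the other basis elements to zero.
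\end{fact}

In particular, $\Tr^e_Y$ is a surjection of vector bundles, so its kernel is a vector bundle.
Twisting by a divisor $D$ and taking global sections gives a map
$$\Tr^e_Y(D):H^0(Y, K_Y+p^eD)\to H^0(Y, K_Y+D),$$
and these maps satisfy
\begin{equation}\label{iterate}
\Tr^{e+1}_Y(D)=\Tr^e_Y(D)\circ\Tr^1_Y(p^eD).
\end{equation}

\begin{rem}\label{residue}
Let $S\subset Y$ be a smooth prime divisor.
The trace map, extended to rational forms, commutes with the residue along $S$:
$$\begin{CD}
F^e_*(\omega_Y(S))@>{\rm res}>> F^e_*\omega_S\\
@VVV @VV{\Tr^e_S}V\\
\omega_Y(S)@>{\rm res}>> \omega_S.
\end{CD}$$
To check this, choose coordinates with $S=\{x_1=0\}$.
A basis of $F^e_*(\omega_Y(S))$ is obtained by dividing the basis in Fact~\ref{local} by $x_1$.
The trace sends
$$x_1^{-1}(x_2\cdots x_d)^{q-1}dx=x_1^{-q}(x_1\cdots x_d)^{q-1}dx$$
to $x_1^{-1}dx$, and it kills the other elements of this basis.
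Thus both paths around the square send this element to $dx_2\wedge\dots\wedge dx_d$,
and both send the others to zero.
\end{rem}

\begin{fact}[{\cite[Theorem~(1)]{Fujita}}]\label{fujita}
Let $G$ be a coherent sheaf and $A$ an ample Cartier divisor on a projective variety $Y$.
There is an integer $n_0$ such that $H^i(Y, G(nA+N))=0$
for all $i>0$, all $n\geq n_0$ and all nef Cartier divisors $N$.
\end{fact}

\section{A vanishing result for surfaces}

In this section and in Lemma~\ref{kernel},
$S$ is a smooth projective surface and $A$ is an ample divisor on $S$ such that
$$L:=K_S+A\ \text{ is nef}\qquad\text{and}\qquad\kappa(S, L)\geq 1.$$
We give a criterion for $H^1(S, V(mL))$ to vanish for large $m$.
It involves only the curves on which $L$ has degree zero, so we begin with these.

\begin{lem}\label{curves}
\leavevmode
\begin{enumerate}
\item If $W$ is a divisor with $L\cdot W=0$, then $W^2\leq 0$.
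\item If $E$ is a curve with $L\cdot E=0$, then $E\simeq\mathbb P^1$ and $-1\leq E^2\leq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $L^2\geq 0$ because $L$ is nef,
and $L$ is not numerically trivial because $\kappa(S, L)\geq 1$.
So (1) follows from the Hodge index theorem.
For (2), adjunction and (1) give
$$2p_a(E)-2=E^2+K_S\cdot E=E^2-A\cdot E<0.$$
Hence $p_a(E)=0$, so $E\simeq\mathbb P^1$ and $E^2=A\cdot E-2\geq -1$.
\end{proof}

\begin{prop}\label{vanishing}
Let $V$ be a vector bundle on $S$ such that
$$H^1(E, V|_E(-1))=0$$
for every curve $E$ with $L\cdot E=0$.
Then $H^1(S, V(mL))=0$ for all sufficiently large integers $m$.
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}\label{step-divisor}
We show that, for each effective divisor $W$,
$$H^1(W, V(mL)|_W)=0\qquad\text{for } m\gg 0.$$
The bound on $m$ may depend on $W$.

We use induction on the sum of the coefficients of $W$, the case $W=0$ being trivial.
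For each prime component $E$ of $W$ there is an exact sequence
$$0\to V(mL-W+E)|_E\to V(mL)|_W\to V(mL)|_{W-E}\to 0.$$
By induction, it is enough to find one component $E$ such that
the sheaf on the left has no $H^1$ for $m\gg 0$.

If some component $E$ has $L\cdot E>0$, then $L|_E$ is ample and Serre vanishing applies.
Otherwise $L$ has degree zero on all components.
Then $W^2\leq 0$ by Lemma~\ref{curves}(1), so some component $E$ has $W\cdot E\leq 0$.
By Lemma~\ref{curves}(2), the sheaf on the left is $V|_E(j)$ with
$$j=E^2-W\cdot E\geq -1.$$
It contains $V|_E(-1)$ with a quotient of finite support, so its $H^1$ vanishes.
\end{step}

\begin{step}\label{step-pencil}
We show that $H_m:=H^1(S, V(mL))$ is zero for $m\gg 0$.

Choose $n>0$ and linearly independent sections $s, t\in H^0(S, nL)$.
A nonzero section $u\in H^0(S, nL)$ with divisor $W$ gives an exact sequence
$$H_m\xrightarrow{\ u\ }H_{m+n}\to H^1(W, V((m+n)L)|_W).$$
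By Step~\ref{step-divisor}, the first map is surjective for $m\gg 0$.
Thus, on each residue class modulo $n$,
the finite number $\dim_k H_m$ is eventually nonincreasing, hence eventually constant.
Consequently, for each $u\neq 0$ there is an integer $m(u)$ such that
\begin{equation}\label{bijective}
u:H_m\to H_{m+n}\quad\text{is bijective for all } m\geq m(u).
\end{equation}

Suppose that $H_m\neq 0$ for some $m\geq m(s)$.
As $k$ is algebraically closed,
the endomorphism $s^{-1}t$ of $H_m$ has an eigenvector $v\neq 0$, say with eigenvalue $\lambda$.
The section $u:=t-\lambda s$ is nonzero and $uv=0$.
For every $r\geq 0$, the element $s^rv\in H_{m+rn}$ is nonzero because $m\geq m(s)$, while
$$u(s^rv)=s^r(uv)=0.$$
This contradicts (\ref{bijective}) as soon as $m+rn\geq m(u)$.
Hence $H_m=0$ for all $m\geq m(s)$.\qedhere
\end{step}
\end{proof}

\section{Surjectivity of the trace map on surfaces}

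We now apply Proposition~\ref{vanishing} to the kernel of the trace map.
The following lemma verifies its hypothesis.

\begin{lem}\label{kernel}
Let $S$, $A$ and $L$ be as in Section~3, and let $q=p^e$ with $e\geq 1$.
Let $V_e:=(\Ker\Tr^e_S)(A)$, so that
\begin{equation}\label{def-V}
0\to V_e\to F^e_*\MO_S(K_S+qA)\to\MO_S(L)\to 0
\end{equation}
is an exact sequence of vector bundles.
Then $H^1(E, V_e|_E(-1))=0$ for every curve $E$ with $L\cdot E=0$.
\end{lem}

\begin{proof}
Let $G$ be the middle term of (\ref{def-V}).
Restricting to $E\simeq\mathbb P^1$ and twisting, we get an exact sequence
$$0\to V_e|_E(-1)\to G|_E(-1)\to\MO_E(-1)\to 0.$$
Since $H^0(E, \MO_E(-1))=0$, it is enough to prove $H^1(E, G|_E(-1))=0$.

Consider the subsheaves $G=G_0\supset G_1\supset\dots\supset G_q$ given by
$$G_i:=F^e_*\MO_S(K_S+qA-iE).$$
A local equation of $E$ acts on $G$ through its $q$-th power, so $G_q=G(-E)$.
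Therefore $G|_E=G_0/G_q$ has a filtration with quotients
$$G_i/G_{i+1}\simeq F^e_*(\MO_E(d_i))\qquad(0\leq i\leq q-1),$$
where $F$ is now the Frobenius morphism of $E$ and
$$d_i=(K_S+qA-iE)\cdot E=(q-1)A\cdot E-iE^2\geq q-1.$$
Here we used $K_S\cdot E=-A\cdot E$, $A\cdot E\geq 1$ and $E^2\leq 0$.
As $d_i-q\geq -1$, the projection formula gives
$$H^1(E, (G_i/G_{i+1})(-1))\simeq H^1(\mathbb P^1, \MO_{\mathbb P^1}(d_i-q))=0$$
for each $i$.
Hence $H^1(E, G|_E(-1))=0$.
\end{proof}

\begin{thm}\label{surface}
Let $A$ be an ample divisor on a smooth projective surface $S$.
Suppose that $L:=K_S+A$ is nef and $\kappa(S, L)\neq 0$.
Then there is an integer $m_1>0$ such that
$$\Tr^e_S(A+mL):H^0(S, K_S+p^e(A+mL))\to H^0(S, (m+1)L)$$
is surjective whenever $m\geq m_1$ and $e\geq 1$.
\end{thm}

\begin{proof}
The target is zero if $\kappa(S, L)=-\infty$, so assume $\kappa(S, L)\geq 1$.
Write $D_m:=A+mL$ and $B:=\Ker\Tr^1_S$.

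We first reduce to a single value of $e$.
By Fact~\ref{fujita}, there is $e_0\geq 1$ such that
$H^1(S, B(p^eD_m))=0$ for all $e\geq e_0$ and all $m\geq 0$.
For these $e$ and $m$, the map $\Tr^1_S(p^eD_m)$ is surjective.
By (\ref{iterate}), the images of the maps $\Tr^e_S(D_m)$ form a descending chain in $e$,
which is constant for $e\geq e_0$.
So it is enough to treat $e=e_0$.

Twisting (\ref{def-V}) by $mL$, we see that
the cokernel of $\Tr^{e_0}_S(D_m)$ injects into $H^1(S, V_{e_0}(mL))$.
This group vanishes for all large $m$ by Lemma~\ref{kernel} and Proposition~\ref{vanishing}.
\end{proof}

\section{The extension theorem for threefolds}

It remains to lift sections from the surface to the threefold.

\begin{thm}\label{extension}
Let $X$ be a smooth projective threefold,
$S\subset X$ a smooth prime divisor, and $A$ an ample divisor on $X$.
Suppose that $K_X+S+A$ is nef and $\kappa(S, K_S+A|_S)\neq 0$.
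Then there is an integer $m_0>0$ such that the restriction map
$$H^0(X, m(K_X+S+A))\to H^0(S, m(K_S+A|_S))$$
is surjective for all integers $m\geq m_0$.
\end{thm}

\begin{proof}
By adjunction, $K_S+A|_S$ is nef.
Let $m_1$ be given by Theorem~\ref{surface} for $S$ and $A|_S$, and put $m_0:=m_1+1$.
Fix $m\geq m_0$ and set
$$D:=A+(m-1)(K_X+S+A).$$
Then $D$ is ample and $K_X+S+D=m(K_X+S+A)$.
By Serre vanishing, we can choose $e\geq 1$ with $H^1(X, K_X+p^eD)=0$.
Twisting the square in Remark~\ref{residue} by $D$ gives a commutative diagram
$$\begin{CD}
H^0(X, K_X+S+p^eD)@>>> H^0(S, K_S+p^eD|_S)\\
@VVV @VV{\Tr^e_S(D|_S)}V\\
H^0(X, K_X+S+D)@>>> H^0(S, K_S+D|_S).
\end{CD}$$
The top arrow is surjective by the choice of $e$,
and the right arrow is surjective by Theorem~\ref{surface}.
Hence the bottom arrow, which is the restriction map, is surjective.
\end{proof}

\begin{rem}
The hypothesis on $\kappa$ was used for Lemma~\ref{curves}(1)
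and to obtain the pencil in Proposition~\ref{vanishing}.
It cannot be dropped from Theorem~\ref{surface},
as the Fermat cubic surface in characteristic two shows (\cite[Theorem~8.3]{Tanaka}).
We do not address whether it can be dropped from Theorem~\ref{extension}.
\end{rem}

\end{document}
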